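\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sym}{\mathrm{Sym}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Uniform uniform exponential growth in group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the groups in which every finitely generated subgroup either has
growth constant bounded uniformly away from 1 or is small, meaning virtually
nilpotent with bounded Hirsch length and bounded torsion. We prove that this
class is closed under all extensions, so in particular it contains
$K\rtimes_\alpha\z$ for every automorphism $\alpha$ whenever it contains $K$.
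The statement becomes false if small means of subexponential growth: we
construct a torsion free group $K$ of intermediate growth with an extension
$K\rtimes_\alpha\z$ of non uniform exponential growth.
\end{abstract}

\section{Introduction}

Let $G$ be generated by a finite set $S$. We always take $S$ to be symmetric
and to contain the identity, so that $S^n$ is the ball of radius $n$ in the
word metric. By submultiplicativity $|S^n|^{1/n}$ converges to its infimum
$\omega(G,S)$, and $G$ has exponential growth if this number exceeds 1 for
one, and hence every, choice of $S$. The growth constant $\omega(G)$ is the
infimum of $\omega(G,S)$ over all $S$, and the growth is uniformly exponential
if $\omega(G)>1$.

Exponential growth is known to be uniform for word hyperbolic groups
\cite{k}, linear groups in characteristic 0 \cite{emo} and elementary
amenable groups \cite{os}. The first groups for which it is not uniform were
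found by J.\,S.\,Wilson \cite{jsw}. Bartholdi and Erschler \cite{beord}
obtained many more from permutational wreath products, and Sauer and Schesler
\cite{ss} have recently shown that Thompson's group $V$ is another.

A stronger requirement, called uniform uniform exponential growth, is that one
constant $u>1$ should be a lower bound for the growth constants of all
finitely generated subgroups which are not ``small''. This holds for linear
groups if small means virtually soluble \cite{brtits} and for mapping class
groups if it means virtually abelian \cite{man}. When the small subgroups are
simply those of subexponential growth, the property is also known as locally
uniform exponential growth.

Button \cite{but} asked when such a property passes from $K$ to a non proper
HNN extension $K\rtimes_\alpha\z$. For $K$ finitely generated and torsion free
he proved that it does if the small subgroups of $K$ are cyclic. If $\alpha$
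has no periodic conjugacy classes then he could allow free abelian groups of
bounded rank, and also the Klein bottle group provided $K$ is locally
indicable. Kropholler, Lyman and Ng \cite{kln} later treated extensions whose
kernel is a word hyperbolic group or a right angled Artin group. They obtain
short free subgroups and permit quotients whose small subgroups merely satisfy
a law, but their arguments depend on the particular kernels.

Here we prove an extension theorem for arbitrary kernels. In Section 2 we
define a class of small groups, which includes the virtually nilpotent groups
of bounded Hirsch length whose finite subgroups have bounded order. The main
result of Section 3 (Theorem \ref{main}) is that with this meaning of small,
uniform uniform exponential growth passes from $K$ and $G/K$ to $G$, with
constants that depend only on those for $K$ and $G/K$. We do not assume that
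$K$ is finitely generated, torsion free or locally indicable, the quotient
need not be cyclic, and there is no condition on periodic conjugacy classes.
The theorem can therefore be iterated freely. Section 4 gives applications,
for instance to all poly-free groups.

One would most like to have no restriction on the small subgroups at all, that
is to know that locally uniform exponential growth passes from $K$ to
$K\rtimes_\alpha\z$. In Sections 5 and 6 we show that this is false. We
construct (Theorem \ref{nonu}) a finitely generated torsion free group $K$ of
intermediate growth and an automorphism $\alpha$ such that
$K\rtimes_\alpha\z$ has exponential growth but growth constant 1. The case
lying between our two theorems, where $G/K=\z$ and the small subgroups are
virtually nilpotent with no bounds imposed, is not settled here. A positive
answer would imply Lehmer's conjecture, as we explain at the end.

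\section{Small subgroups}

We will use three standard facts about a group $G=\langle S\rangle$, for which
see \cite{dlh} Chapters VI and VII.\\
(1) Passing to a quotient, with the image of $S$, does not increase
$\omega(G,S)$.\\
(2) If $T\subseteq S^r$ then
$\omega(\langle T\rangle,T)\leq\omega(G,S)^r$.\\
(3) (Shalen and Wagreich \cite{sw}) A subgroup $H$ of index $i$ is generated
by $H\cap S^{2i-1}$, so $\omega(H)\leq\omega(G)^{2i-1}$.

Say that a group has {\it weight at most $d$} if it has a subnormal series
with cyclic or finite factors such that, counting 1 for each cyclic factor and
the order for each other factor, the total is at most $d$. This property
passes to subgroups and quotients, weights add under extensions, and a group
of weight at most $d$ can be generated by $d$ elements. For $1<u\leq 2$ and an
integer $d\geq 1$ we call a group $K$ {\it $(u,d)$-uniform} if every finitely
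generated subgroup $H$ of $K$ either has $\omega(H)\geq u$ or is virtually
nilpotent of weight at most $d$. The group $K$ itself need not be finitely
generated.

The free abelian groups of rank at most $d$ have weight at most $d$ and the
Klein bottle group has weight at most 2, so all the kernels considered in the
main theorems of \cite{but} are of this type. More generally we have the
following.

\begin{prop}\label{hirsch}
A finitely generated virtually nilpotent group $L$ of Hirsch length at most
$h$, whose finite subgroups have order at most $b$, has weight bounded in
terms of $h$ and $b$.
\end{prop}
\begin{proof}
Take a torsion free nilpotent normal subgroup $N$ of finite index in $L$. Then
$L$ acts on the direct sum of the upper central factors of $N$ through a
finite subgroup of $GL(h,\z)$, whose order is bounded in terms of $h$ by
Minkowski's theorem. Let $L_1$ be the kernel of this action. Some term of the
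upper central series of $L_1$ contains $N$, so by Baer's theorem
(\cite{rob} 14.5.1) some term of its lower central series is finite. Hence the
torsion elements of $L_1$ form a finite normal subgroup, of order at most $b$.
The quotient is torsion free nilpotent and so has a series with at most $h$
cyclic factors.
\end{proof}

The next lemma contains all else that we need to know about weight.

\begin{lem}\label{law}
For each $d$ there is an integer $e\geq d$ such that the following hold in
every group $L$ of weight at most $d$.\\
(i) The $e$th powers generate a soluble group of derived length at most $d$.\\
(ii) If $U$ generates $L$ and every element of $U^{(2e)^d}$ has order dividing
$e$ then $|L|\leq e^d$.
\end{lem}
\begin{proof}
Let $L/L_1$ be the top factor of the series, so $L_1$ has weight at most
$d-1$. For (i) it is enough to bound the index of the soluble radical of $L$,
because a soluble group of weight at most $d$ has derived length at most $d$.
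By induction the soluble radical $R$ of $L_1$ has index at most some $m$, and
$R$ is normal in $L$. If $|L/L_1|\leq d$ then $[L:R]\leq dm$. If $L/L_1$ is
cyclic then the centraliser of $L_1/R$ in $L/R$ is a soluble normal subgroup
of index at most $m!$.

Part (ii) holds for every $e\geq d$ by induction on $d$. Indeed $L/L_1$ either
has order at most $d$ or is cyclic and generated by elements of order dividing
$e$. Thus $[L:L_1]\leq e$ and by (3) we can apply the inductive hypothesis to
$L_1$ with generating set $L_1\cap U^{2e}$.
\end{proof}

\section{Extensions}

Suppose that $K$ is a $(u,d)$-uniform normal subgroup of $G$ and that
$\omega(G,S)$ is very close to 1. By (2) the short elements of $K$ generate a
small subgroup. As in \cite{but} and \cite{kln} we conjugate this subgroup by
longer and longer words, and the problem is to show that the resulting chain
stops after a bounded number of steps.

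We begin with conjugation by a single element. In the next proof, finite
generation is obtained by Milnor's argument \cite{mil}, and the idea of using
a relation to push the generators into the upper central series comes from the
proof of \cite{but} Theorem 5.3.

\begin{lem}\label{one}
For each $d\geq 1$ there is an integer $c_1$ with the following property. Let
$t,a$ be elements of a group, put $a_i=t^iat^{-i}$ and let
$L=\langle a_i:i\in\z\rangle$. Suppose that $\langle a_0,\ldots,a_d\rangle$ is
abelian and can be generated by $d$ elements, and that the growth rate of
$\langle t,a\rangle$ with respect to $\{1,t^{\pm1},a^{\pm1}\}$ is less than
$2^{1/c_1}$. Then $L=\langle a_0,\ldots,a_{d-1}\rangle$ and all eigenvalues of
$t$ on $L\otimes\q$ are roots of unity.
\end{lem}
\begin{proof}
We will have $c_1\geq 2$, so for some $n$ two of the $2^n$ words
\[a^{\epsilon_0}ta^{\epsilon_1}t\cdots a^{\epsilon_{n-1}}t
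=a_0^{\epsilon_0}a_1^{\epsilon_1}\cdots a_{n-1}^{\epsilon_{n-1}}t^n,
\qquad\epsilon_i\in\{0,1\},\]
are equal. If $i\leq j$ are the first and last places where they differ then
$a_i\in\langle a_{i+1},\ldots,a_j\rangle$ and
$a_j\in\langle a_i,\ldots,a_{j-1}\rangle$. Conjugating these relations by
powers of $t$ gives $L=\langle a_0,\ldots,a_n\rangle$.

The kernel of the natural map from $\z^{d+1}$ onto
$\langle a_0,\ldots,a_d\rangle$ contains a primitive vector, because the image
needs only $d$ generators. Hence there is a relation
$a_0^{f_0}\cdots a_d^{f_d}=1$ in which the $f_i$ have no common factor, and
after shifting the subscripts we can assume $f_0\neq 0$. Let $W_j$ be the
abelian group $\langle a_j,\ldots,a_{j+d-1}\rangle$. The relation shows that
the $f_0$th power of any element of $W_j$ lies in $W_{j+1}$. Consequently
$a^{f_0^n}$ lies in each of $W_0,\ldots,W_n$ and so is central in $L$.

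The relation has a second consequence. Work in any quotient of $L$ by a
$t$-invariant normal subgroup, and suppose that there $b_i=a_i^m$ satisfies
$b_i^p=1$ for a prime $p$. Raise the relation to the power $m$ and discard the
terms with $p\,|\,f_i$. At least one term remains, and the first and last
exponents are invertible modulo $p$, so we can solve for either end. On
shifting repeatedly we find that
\begin{equation}\label{win}
\mbox{every $b_i$ lies in the image of every $W_j$.}
\end{equation}
In particular $b_0$ commutes with every $a_j$ in this quotient. Thus if $a$
has finite order $mp$ modulo the term $Z_k(L)$ of the upper central series,
its order modulo $Z_{k+1}(L)$ divides $m$. As $a$ has finite order modulo
$Z_1(L)$, some $Z_k(L)$ contains $a$ and hence all $a_i$. So $L$ is nilpotent.
Now (\ref{win}) with $m=1$ shows that $W_0$ maps onto $L/L'L^p$ for every
prime $p$. In a finitely generated nilpotent group each proper subgroup lies
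in a normal subgroup of prime index, so $L=W_0$.

The characteristic polynomial of $t$ on $L\otimes\q$ is monic and integral of
degree at most $d$, with non zero constant term. Suppose that some root is not
a root of unity. By Kronecker's theorem a root $\mu$ of largest modulus has
$|\mu|>1$. Only finitely many such polynomials have all their roots of modulus
at most 2, so $|\mu|^l\geq 2$ for some $l\geq 1$ depending only on $d$. There
is a non zero homomorphism $f:L\rightarrow\mathbb C$ with
$f(a_i)=\mu^if(a)$. The sums $\sum\epsilon_i\mu^{li}$ are distinct, hence so
are the words $a^{\epsilon_0}t^l\cdots a^{\epsilon_{n-1}}t^l$ for each $n$.
The growth rate is then at least $2^{1/(l+1)}$, and we take $c_1=l+1$.
\end{proof}

Next we conjugate by all generators at once. Their number is not bounded, and
we know the conjugates to commute only when the conjugating words are short.
We get round this by building an abelian substitute for the normal closure.
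Say that $G$ acts {\it virtually unipotently} on a finitely generated abelian
group $A$ if a finite index subgroup of $G$ acts on $A\otimes\q$ by matrices
which are unitriangular in a suitable basis.

\begin{lem}\label{many}
Put $q=(d+1)^{4d+2}$ and $c=d+dq$. Let $G=\langle S\rangle$, let
$T\subseteq S^r$ and set $A_n=\langle gTg^{-1}:g\in S^n\rangle$. Suppose that
$A_c$ is abelian and can be generated by $d$ elements, and that
$\omega(G,S)^{c_1(r+2c)}<2$. Then $A_d$ is normal in $G$ and $G$ acts
virtually unipotently on it.
\end{lem}
\begin{proof}
Embed $A_c$ in a divisible abelian group $D$, written additively. Conjugation
by $s\in S$ maps $A_{c-1}$ into $A_c$, and by divisibility this map extends to
an endomorphism $\phi_s$ of $D$. We take $\phi_1$ to be the identity. Define
\[M_0=A_0,\qquad M_{n+1}=\sum_{s\in S}\phi_s(M_n),\qquad M=\bigcup_n M_n.\]
Then $M_n=A_n$ for $n\leq c$, so $A_d$ will be normal if $M=M_d$.

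Let $F$ be $\q$ or a finite prime field. The subspaces of $M\otimes F$ spanned
by $M_0,\ldots,M_{d+1}$ have dimension at most $d$, so two consecutive ones
agree. This subspace is invariant under every $\phi_s$ and is therefore all of
$M\otimes F$. It follows that $A_d$ spans $V=M\otimes\q$ and that $M/M_d$ is
divisible. We will show that $M/M_d$ also has finite exponent.

The maps $\phi_s$ and $\phi_{s^{-1}}$ are inverse to each other on $A_d$, so
the $\phi_s$ generate a subgroup $\Lambda$ of $GL(V)$. Take
$t=s_1\cdots s_k$ with $k\leq q$ and let $\phi=\phi_{s_1}\cdots\phi_{s_k}$,
which agrees with conjugation by $t$ on $A_{c-q}$. If $a=gxg^{-1}$ with
$x\in T$ and $g\in S^d$ then $t^iat^{-i}\in A_{d+iq}$ for $0\leq i\leq d$. By
(2) we can apply Lemma \ref{one} to $t$ and $a$. It provides a subgroup
$L\leq A_{c-q}$ containing $a$ such that $L\otimes\q$ is $\phi$-invariant,
with all eigenvalues roots of unity. These subspaces span $V$, so the trace of
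$\phi$ on $V$ is an integer between $-d$ and $d$.

We extend this to all of $\Lambda$ by a simple case of the escape principle of
\cite{emo}. The polynomial $\prod_{j=-d}^d(\tr\,g-j)$ is a linear function of
the matrix $\hat g=(1\oplus g)^{\otimes(2d+1)}$, which lies in a space of
dimension at most $q$. As $g$ runs over the words of length at most $n$, the
span of the $\hat g$ increases with $n$ until it first repeats, and is
constant thereafter. So it is constant for $n\geq q$ and the polynomial
vanishes on $\Lambda$.

Thus only finitely many traces occur in $\Lambda$ and we can use Burnside's
classical argument. Let $I$ be the ideal of those $x$ in the algebra
$\q\Lambda\subseteq\mathrm{End}(V)$ with $\tr(xy)=0$ for all $y\in\q\Lambda$.
All powers of $x\in I$ have trace zero, so $I$ is nil and hence nilpotent. The
class of $g\in\Lambda$ modulo $I$ is determined by the traces $\tr(gy)$ for
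$y$ in a basis of $\q\Lambda$ chosen from $\Lambda$. Therefore the unipotent
group $\Lambda_0=\Lambda\cap(1+I)$ has finite index in $\Lambda$. The ring
$\z\Lambda_0$ is spanned by the monomials in the elements $g-1$, for $g$ in a
finite generating set of $\Lambda_0$, and only finitely many of these are non
zero. Hence $\z\Lambda$ is finitely generated as an additive group, and so is
the image $\z\Lambda\cdot A_0$ of $M$ in $V$.

Letting $\tau$ be the torsion subgroup of $M$, we now have $M=M_k+\tau$ for
some $k\geq d$. As $M_{k+1}$ is finitely generated, it lies in $M_k+\tau_m$
for some $m\geq 1$, where $\tau_m=\{x\in M:mx=0\}$. Then $M_k+\tau_m$ is
invariant under every $\phi_s$, so it equals $M$ and $mM\leq M_k$. Since
$M_k/M_d$ is finite, the divisible group $M/M_d$ has finite exponent and is
trivial. Finally $G$ acts on $A_d\otimes\q=V$ as $\Lambda$.
\end{proof}

We can now deal with nilpotent quotients. Their rank plays no part in the
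bound.

\begin{thm}\label{nilp}
For all $d$ and $k$ there is a computable integer $C$ with the following
property. If $K$ is a $(u,d)$-uniform normal subgroup of $G$ and $G/K$ is
nilpotent of class at most $k$ then every finitely generated subgroup $H$ of
$G$ is virtually nilpotent or has $\omega(H)\geq u^{1/C}$.
\end{thm}
\begin{proof}
Take $e$, $c_1$ and $c$ from Lemmas \ref{law}, \ref{one} and \ref{many}, and
put
\[r=4^k,\qquad n_j=(2e)^d(r+2e^d)+2cj,\qquad C=c_1(4^den_d+2c).\]
We may assume that $H=G=\langle S\rangle$ with $\omega(G,S)<u^{1/C}$, and we
must show that $G$ is virtually nilpotent. Write $U(n)=K\cap S^n$. By (2) the
group $\langle U(n_d)\rangle$ has growth constant less than $u$, so it has
weight at most $d$. Define
\[D_0(n)=\{x^e:x\in U(n)\},\qquad D_{j+1}(n)=\{[x,y]:x,y\in D_j(n)\}.\]
The elements of $D_j(n)$ have length at most $4^jen$, and conjugation by an
element of $S^c$ takes $D_j(n_j)$ into $D_j(n_{j+1})$. Let $R_j$ be the normal
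closure in $G$ of $D_j(n_j)\cup\ldots\cup D_d(n_d)$. By Lemma \ref{law}(i) we
have $R_d=1$.

For $0\leq j<d$ the elements of $D_j(n_{j+1})$ commute modulo $R_{j+1}$. Their
images generate a group of weight at most $d$, since they lie in
$\langle U(n_d)\rangle$. So Lemma \ref{many} applies in $G/R_{j+1}$ with $T$
the image of $D_j(n_j)$. It tells us that $R_j/R_{j+1}$ is a finitely
generated abelian group on which $G$ acts virtually unipotently.

In $G/R_0$ every element of $U(n_0)$ has order dividing $e$. By Lemma
\ref{law}(ii) the image of $\langle U(r+2e^d)\rangle$ has order at most $e^d$,
so two consecutive terms of the chain $\langle U(r+2i)\rangle$, for
$0\leq i\leq e^d$, have the same image $R/R_0$. As
$sU(n)s^{-1}\subseteq U(n+2)$ for $s\in S$, this finite group is normal. Now
$R$ contains $U(r)$, which includes all left normed commutators of $k+1$
elements of $S$. Hence $G/R$ is nilpotent.

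Choose a finite index subgroup $G_0$ of $G$ which centralises $R/R_0$ and the
torsion subgroup of each $R_j/R_{j+1}$, and acts unipotently on each
$(R_j/R_{j+1})\otimes\q$. The lower central series of $G_0$ enters $R$ and
then passes through $R_0,\ldots,R_d=1$ in finitely many steps, so $G_0$ is
nilpotent.
\end{proof}

The general extension theorem follows by climbing a series for the quotient.

\begin{thm}\label{main}
For all $d$ and $d'$ there is a computable integer $C$ with the following
property. If $K$ is a normal subgroup of $G$ such that $K$ is $(u,d)$-uniform
and $G/K$ is $(u,d')$-uniform then $G$ is $(u^{1/C},d+d')$-uniform.
\end{thm}
\begin{proof}
We first treat two special cases, in which $H$ denotes a finitely generated
subgroup of $G$. Suppose that $G/K$ is cyclic. By Theorem \ref{nilp} with
$k=1$, either $\omega(H)$ has a lower bound of the required form or $H$ is
virtually nilpotent. In the latter case $H\cap K$ is finitely generated with
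growth constant 1, so it has weight at most $d$ and $H$ has weight at most
$d+1$. Suppose instead that $G/K$ has finite order $i$. Then $H\cap K$ is
finitely generated, and by (3) either $\omega(H)\geq u^{1/(2i-1)}$ or $H$ is
virtually nilpotent of weight at most $d+i$.

In general let $H\leq G$ be finitely generated. By (1) we have
$\omega(H)\geq u$ unless the image of $H$ in $G/K$ has weight at most $d'$. If
it does, there is a subnormal series from the $(u,d)$-uniform group $H\cap K$
up to $H$, whose factors are cyclic or finite with total weight at most $d'$.
Applying the two special cases along this series, which takes at most $d'$
steps, we find that $H$ is $(u^{1/C},d+d')$-uniform for some $C$ depending
only on $d$ and $d'$.
\end{proof}

Bounds on Hirsch length add under extensions and bounds on the orders of
finite subgroups multiply. So by Proposition \ref{hirsch} the class described
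in the abstract is closed under extensions as well.

\section{Applications and examples}

Our first corollary contains Theorems 3.1, 5.3 and 6.1 of \cite{but} and their
corollaries, apart from the explicit constants given there, which are much
better than ours.

\begin{co}\label{hnn}
For each $d$ there is $C$ such that if $K$ is $(u,d)$-uniform and $\alpha$ is
any automorphism of $K$ then $G=K\rtimes_\alpha\z$ is
$(u^{1/C},d+1)$-uniform. If $\alpha$ has no non trivial periodic conjugacy
class then every finitely generated subgroup $H$ of $G$ with
$\omega(H)<u^{1/C}$ is cyclic or lies in $K$.
\end{co}
\begin{proof}
The first part is a case of Theorem \ref{main}. Suppose that $H$ is virtually
nilpotent, is not cyclic and is not contained in $K$, so that $H\cap K\neq 1$.
Some non trivial $x\in H\cap K$ has a centraliser of finite index in $H$. This
is clear if $H\cap K$ is finite, and otherwise $H\cap K$ meets the centre of a
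nilpotent subgroup of finite index. Thus $x$ commutes with an element mapping
to some $n\neq 0$ in $\z$, which means that $\alpha^n(x)$ is conjugate to $x$
in $K$.
\end{proof}

Since the hypothesis and conclusion of Theorem \ref{main} have the same form,
we also obtain the following by induction.

\begin{co}\label{iter}
For all $d$ and $n$ there is $C$ such that any group having a subnormal series
of length $n$ with $(u,d)$-uniform factors is $(u^{1/C},nd)$-uniform.
\end{co}

The factors may be chosen in any order from the following classes or their
subgroups. In each case Proposition \ref{hirsch} bounds the weight of the
exceptional subgroups.\\
(1) Free groups of any rank, which are $(2,1)$-uniform. Thus there is
$u_n>1$ such that every finitely generated group which is poly-free of length
$n$ is virtually nilpotent or has growth constant at least $u_n$.\\
(2) Word hyperbolic groups, with or without torsion. Their non elementary
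subgroups have growth constants bounded away from 1 (see \cite{arzl} and
\cite{kln} Section 3) and their finite subgroups have bounded order.\\
(3) Finitely generated right angled Artin groups. Two elements either commute
or generate a non abelian free group \cite{bau}, and the abelian subgroups are
torsion free of bounded rank.\\
(4) Mapping class groups of compact orientable surfaces. Here the exceptional
subgroups are virtually abelian by \cite{man}, of bounded rank by \cite{blm},
and the whole group is virtually torsion free.\\
(5) Coherent locally indicable groups of cohomological dimension 2, which are
$(2^{1/4},2)$-uniform by the proof of \cite{but} Corollary 6.3. That corollary
concerns iterated HNN extensions in which no automorphism has a periodic
conjugacy class. We can now allow arbitrary automorphisms, with the virtually
nilpotent subgroups as the only exceptions.

\section{Kernels of subexponential growth}

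We turn to the counterexample. Exponential growth in $K\rtimes\z$ is easily
produced by letting $\z$ act with a large eigenvalue, but as in Lemma
\ref{one} that tends to make the growth uniform. We need to produce it from an
automorphism which acts unipotently on the generators.

Let $t$ act on $B=\z^5$ by
\[t(x_1,x_2,x_3,x_4,x_5)=(x_1,x_2+x_1,x_3,x_4+x_3,x_5).\]
Write $|x|=\sum|x_i|$, $\lambda=(0,0,0,0,1)$ and $b_h=(1,0,1,h,0)$.

\begin{thm}\label{seed}
There is a torsion free group $P$ of subexponential growth, generated by $B$
and one further element $a$, such that $t$ extends to an automorphism of $P$
fixing $a$ and $P\rtimes\langle t\rangle$ has exponential growth.
\end{thm}

The proof occupies this section. We use a wreath recursion in the manner of
Grigorchuk's groups \cite{gr} and the spinal groups of \cite{bs}, in which
growth is slow because letters get multiplied together on passing down a
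rooted tree. The new feature is a kind of level which records two consecutive
letters side by side. In one particular word involving $t$ these letters
differ by a large power of $t$. The following levels are then designed to cause
collapse in every word whose letters are small, while sparing that word.

By a {\it test for $b_h$} we mean a homomorphism $\phi$ of
$\z[t^{\pm1}]$-modules from $B$ to a finite module such that $\phi(\lambda)=0$
and $\phi(b_h)$ is non zero and fixed by $t$. The maps $\beta_2$ and $\beta_3$
sending $x$ to $x_1$ modulo 2 and modulo 3 are tests for every $b_h$.

\begin{lem}\label{test}
If $|x|<h$ then there is a test for $b_h$ which vanishes on $x$.
\end{lem}
\begin{proof}
The subgroup $R$ spanned by $x$, $(t-1)x=(0,x_1,0,x_3,0)$, $\lambda$ and
$(t-1)b_h=(0,1,0,1,0)$ is a submodule. Suppose that $b_h$ is an integer
combination of these vectors, with coefficient $k$ on $x$. The first and third
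coordinates give $x_1=x_3=k=\pm1$. The fourth coordinate minus the second then
gives $h=k(x_4-x_2)$, contrary to $|x|<h$. So $b_h\notin R$, and hence
$b_h\notin R+mB$ for some $m\geq 1$. We take the quotient map to $B/(R+mB)$.
\end{proof}

We now define finite $\z[t^{\pm1}]$-modules $A_j$, non zero elements
$a_j\in A_j$ fixed by $t$, and integers $h_j$ and $\ell_j$. Start with
$A_0=\z/2$, its generator $a_0$, and $h_0=0$, $\ell_0=1$. We always take
$\ell_{j+1}=o_j\ell_j$, where $o_j\geq 2$ is the order of $a_j$. Put
$\Pi_j=A_j*B$, with $t$ acting on both free factors. At the same time we
define homomorphisms
\[\psi_j:\Pi_j\rtimes\langle t\rangle\longrightarrow
(\Pi_{j+1}\rtimes\langle t\rangle)\wr\sym(A_j).\]
An element $g$ of the wreath product consists of a permutation $p\mapsto pg$
of $A_j$ and sections $g|_p$ for $p\in A_j$, with
$(gg')|_p=g|_p\,g'|_{pg}$. Under $\psi_j$ the elements of $A_j$ act by
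translation with trivial sections. The element $t$ acts by
$p\mapsto t^{-1}(p)$ with all sections equal to $t$. An element $x\in B$ fixes
every point, and its sections are given by one of two rules.

{\it Test step.} Choose a test $\phi:B\rightarrow A_{j+1}$ for $b_{h_j}$ and
put $a_{j+1}=\phi(b_{h_j})$ and $h_{j+1}=h_j$. Set $x|_0=x$ and
$x|_{a_j}=\phi(x)$, all other sections being trivial.

{\it Copy step.} This is used only when $A_j=\z/3$ and $a_j=1$. Put
$A_{j+1}=\z/2$ with generator $a_{j+1}$, and $h_{j+1}=\ell_j$. Set
\[x|_0=(x_1,x_2,0,0,x_5),\qquad x|_1=(0,0,x_1,x_2,0),\qquad x|_2=\beta_2(x).\]

In both cases each map $x\mapsto x|_p$ is a homomorphism commuting with $t$,
and it is trivial unless $t$ fixes $p$. Therefore $\psi_j$ is a homomorphism,
and elements of $\Pi_j$ have their sections in $\Pi_{j+1}$.

The steps are arranged in rounds $k=1,2,\ldots$, each beginning and ending
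with $A_j=\z/2$. A round opens with a test step using $\beta_3$ and then a
copy step. Let $h$ be the new value of $h_j$, which stays fixed for the rest
of the round, and let $\rho$ be the number of non zero $x\in B$ with $|x|<h$.
A {\it pass} goes through these $x$ in turn. For each one it performs a test
step with a test vanishing on $x$, as given by Lemma \ref{test}, followed by a
test step using $\beta_2$. The round ends after $2\rho h$ passes. Every round
multiplies $\ell_j$ by at least 6, so in round $k$ we have
$h\geq 2\cdot 6^{k-1}$.

Composing the $\psi_j$, each $g\in\Pi_0\rtimes\langle t\rangle$ permutes
$V_j=A_0\times\cdots\times A_{j-1}$ and has sections
$g|_v\in\Pi_j\rtimes\langle t\rangle$ for $v\in V_j$. Killing $A_j$ in these
sections gives a homomorphism
\[\theta_j:\Pi_0\rtimes\langle t\rangle\longrightarrow
(B\rtimes\langle t\rangle)\wr\sym(V_j).\]
Let $N$ consist of the elements of $\Pi_0$ lying in the kernel of every
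$\theta_j$ for $j\geq 0$. Then $t$ acts on $J=\Pi_0/N$, and $B$ embeds in $J$
because of $\theta_0$.

\begin{lem}\label{fast}
The group $J\rtimes\langle t\rangle$ has exponential growth.
\end{lem}
\begin{proof}
Put $w_j=b_{h_j}a_jt^{\ell_j}$. As $t$ fixes the multiples of $a_j$, the orbit
of $0\in A_j$ under $w_j$ is $0,a_j,2a_j,\ldots$ and has $o_j$ points. We
claim that the section of $w_j^{o_j}$ at 0 is $w_{j+1}$. In a test step this
section is
\[b_{h_j}t^{\ell_j}\,a_{j+1}t^{\ell_j}\,t^{(o_j-2)\ell_j}
=b_{h_j}a_{j+1}t^{\ell_{j+1}}.\]
In a copy step it is
\[(1,0,0,0,0)\,t^{\ell_j}\,(0,0,1,0,0)\,t^{\ell_j}\,a_{j+1}t^{\ell_j}
=b_{\ell_j}a_{j+1}t^{3\ell_j}.\]
This proves the claim. By induction the orbit of $v=(0,\ldots,0)\in V_j$ under
$w=w_0$ has $\ell_j\geq 2^j$ points.

The element $\lambda$ fixes $V_j$ pointwise, with section $\lambda$ at $v$ and
trivial sections elsewhere. So $\theta_j(w^i\lambda w^{-i})$ has just one non
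trivial section, at $vw^{-i}$. Given $n$, take $j$ with $\ell_j\geq n$. The
$2^n$ words $\lambda^{\epsilon_0}w\cdots\lambda^{\epsilon_{n-1}}w$ with
$\epsilon_i\in\{0,1\}$ then have distinct images under $\theta_j$.
\end{proof}

\begin{lem}\label{slow}
The group $J$ has subexponential growth.
\end{lem}
\begin{proof}
Let $g\in\Pi_0$ have length at most $n$ in $a_0$ and the standard basis of
$B$. Write each of its sections over $V_j$ in reduced form in the free product
$\Pi_j$, and call the factors that come from $B$ {\it letters}. Let $m_j$ be
the total number of letters, $m_j(x)$ the number equal to $x$, and $W_j$ the
sum of their norms. Then $m_j\leq W_j$ and $W_0\leq n$.

We get words for the sections at level $j+1$ by substituting into the reduced
words at level $j$, and we then reduce them. A copy step gives
$W_{j+1}\leq 2W_j$. In a test step each letter appears unchanged in exactly
one of the new words. Each multiplication of two letters during the reduction
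lowers the number of letters by at least one and affects just two of them.
Hence a test step gives
\begin{equation}\label{keep}
W_{j+1}\leq W_j,\qquad m_{j+1}\leq m_j,\qquad
m_j(x)\leq m_{j+1}(x)+2(m_j-m_{j+1}).
\end{equation}

Suppose also that $A_j=\z/2$ and $\phi(x)=0$. A reduced word with successive
letters $y_1,\ldots,y_m$ has as its two sections
\[y_1\phi(y_2)y_3\phi(y_4)\cdots\qquad\mbox{and}\qquad
\phi(y_1)y_2\phi(y_3)y_4\cdots.\]
Whenever $y_i=x$ and $1<i<m$, the letters $y_{i-1}$ and $y_{i+1}$ become
adjacent. Therefore
\begin{equation}\label{lose}
m_j(x)\leq m_j-m_{j+1}+2|V_j|.
\end{equation}

Now fix a round $k$, and let $O(1)$ denote quantities bounded in terms of $k$
alone. After the copy step of this round we have $m_j\leq W_j\leq 2^kn$. So
one of the $2\rho h$ passes, starting at level $i$ say, lowers the number of
letters by an amount $\Delta\leq 2^kn/(2\rho h)$. Each non zero $x$ with
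$|x|<h$ is tested during this pass at a level $j$ where $A_j=\z/2$. By
(\ref{keep}) and (\ref{lose}),
\[m_i(x)\leq m_j(x)+2(m_i-m_j)\leq 2\Delta+O(1).\]
At most $2^kn/h$ letters at level $i$ have norm $h$ or more. Thus at the level
$j$ where the round ends we have
\[m_j\leq m_i\leq 2\rho\Delta+2^kn/h+O(1)\leq\delta n+O(1),
\qquad\mbox{where }\delta=6\cdot 3^{-k}.\]

The image of $g$ in $J$ is determined by its permutation of $V_j$, its
sections over $V_j$, and $\theta_0(g),\ldots,\theta_{j-1}(g)$. The last of
these data lie in virtually abelian groups, so the number of possibilities for
them is polynomial in $n$. As $A_j=\z/2$, the sections are determined by the
number of letters in each, whether each begins or ends with $a_j$, and the
list of all the letters. Only the list allows more than polynomially many
choices. After padding with zeros it is a vector of norm at most $2^kn$ in
$\z^{5m}$, where $m=\delta n+O(1)$, and the number of such vectors is at most
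\[2^{5m}\binom{2^kn+5m}{5m}\leq\left(6+\frac{6\cdot 2^kn}{5m}\right)^{5m}.\]
Letting $n\rightarrow\infty$ shows that the logarithm of the growth rate of
$J$ is at most $5\delta\log(6+6^k)$. This tends to 0 as $k\rightarrow\infty$.
\end{proof}

It remains to remove the torsion. The action on $V_1$ gives a homomorphism
from $J$ to $A_0$, and we claim that its kernel is torsion free.

First observe that if all sections of some $g\in\Pi_j$ have trivial image in
$B$ then they all have trivial image in $A_{j+1}$. Indeed let $\sigma_p$ be
the sum of those letters of $g$ which are applied when the point $p$ has been
moved to 0. In a test step $g|_p$ has image $\sigma_p$ in $B$ and
$\phi(\sigma_{p-a_j})$ in $A_{j+1}$. In a copy step its image in $B$ has the
same first coordinate as $\sigma_p$, and its image in $A_{j+1}$ is
$\beta_2(\sigma_{p-2})$.

Now let $g\in\Pi_0$ have trivial image in $A_0$ and finite order modulo $N$.
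We show by induction that $g$ fixes $V_j$ pointwise and that its sections over
$V_j$ have trivial image in both $A_j$ and $B$. This holds for $j=0$ because
$B$ is torsion free. If it holds for $j$ then $g$ fixes $V_{j+1}$ pointwise,
so $\theta_{j+1}(g)$ is a torsion element of $B^{V_{j+1}}$ and is trivial. The
observation above completes the inductive step. Hence $g\in N$, as claimed.

Define $P$ to be the subgroup of $J\times\z$ generated by $a=(a_0,1)$ and
$B\times\{0\}$, with $t$ acting trivially on $\z$. A torsion element of $P$
has second coordinate 0, so its first coordinate has trivial image in $A_0$
and must be trivial. By Lemma \ref{slow} $P$ has subexponential growth, and by
Lemma \ref{fast} $P\rtimes\langle t\rangle$ has a quotient of exponential
growth. This proves Theorem \ref{seed}.

\section{Non uniform exponential growth}

To bring the growth constant down to 1 we use an idea of Bartholdi and
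Erschler \cite{beord}, which is to place the generators of the base of a
permutational wreath product at distant points. The stable letter cannot be
treated like this, since it has to act on all coordinates at once. The purpose
of Theorem \ref{seed} is that each of $\langle a,t\rangle$ and
$\langle B,t\rangle$ is nilpotent, so that this does no harm.

Let $\Gamma$ be the first Grigorchuk group, acting on the right on infinite
binary sequences, and let $\Sigma$ consist of its four standard involutions
and the identity. The orbit $X$ of $o=111\ldots$ is the set of sequences with
finitely many zeros. We quote three facts.\\
(a) If $\gamma\in\Sigma^n$ and $n\leq 2^k$ then every section of $\gamma$ at
level $k$ lies in $\Sigma$. This is the standard contraction property
(\cite{gr}, \cite{dlh} Chapter VIII).\\
(b) For $s_1,\ldots,s_n\in\Sigma$ the inverted orbit
$\{os_is_{i-1}\cdots s_1:0\leq i\leq n\}$ has $O(n^{4/5})$ points. This is
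proved in \cite{beperm} Section 4, with exponent $0.767\ldots$.\\
(c) There is a finitely generated torsion free group $\tilde\Gamma$ of
subexponential growth which maps onto $\Gamma$ (\cite{grtf}; see also
\cite{beperm}). We give it a finite generating set that maps into $\Sigma$.

\begin{thm}\label{nonu}
There is a finitely generated torsion free group $K$ of intermediate growth
with an automorphism $\alpha$ such that $G=K\rtimes_\alpha\z$ has exponential
growth but $\omega(G)=1$.
\end{thm}
\begin{proof}
Take $P$ from Theorem \ref{seed} and let
\[K=\Big(\bigoplus_XP\Big)\rtimes\tilde\Gamma.\]
Let $\alpha$ act as $t$ on every copy of $P$ and trivially on $\tilde\Gamma$,
and write $t$ also for the stable letter. Then $K$ is finitely generated and
torsion free. Since $G$ contains $P\rtimes\langle t\rangle$, it has
exponential growth.

Given $n$, choose $k$ with $n\leq 2^k<2n$. Fix $\xi\in X$ outside the finite
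set $o\Sigma^2$ and let $x\in X$ consist of $k$ ones followed by $\xi$. By
(a), on deleting the first $k$ entries from a point of $o\Sigma^n$ we get a
point of $o\Sigma$, and on doing so for $x\Sigma^n$ we get a point of
$\xi\Sigma$. Hence $o\Sigma^n$ and $x\Sigma^n$ are disjoint and each has at
most $10n$ points. Moreover $x\gamma$ and $o\gamma$ have the same first $k$
entries. So for a word of length at most $n$, the inverted orbit of $x$ is at
most five times as large as that of $o$.

Generate $K$ by the generators of $\tilde\Gamma$ and those of the copy of $P$
at $o$. An element of length at most $n$ has the form $f\gamma$, where
$\gamma\in\tilde\Gamma$ has length at most $n$, the function
$f:X\rightarrow P$ is supported on an inverted orbit of $o$, and the lengths
of the values of $f$ add up to at most $n$. By (b) there are
$\exp(O(n^{4/5}\log n))$ choices for the support and these lengths. For each
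$\epsilon>0$ the ball of radius $l$ in $P$ has at most
$C_\epsilon\exp(\epsilon l)$ elements, which leaves
$C_\epsilon^{O(n^{4/5})}\exp(\epsilon n)$ choices for the values. Thus $K$ has
subexponential growth, as in \cite{beperm} Section 5. It maps onto $\Gamma$,
so its growth is intermediate.

Finally let $S_n$ consist of the identity, the generators of $\tilde\Gamma$,
the stable letter $t$, the element $a$ in the copy of $P$ at $o$ and the basis
of $B$ in the copy at $x$, together with their inverses. This generates $G$
because $\tilde\Gamma$ is transitive on $X$. An element of $S_n^n$ has the
form $f\gamma t^i$, where $|i|\leq n$ and $\gamma$ has length at most $n$. The
support of $f$ lies in the union of an inverted orbit of $o$ and one of $x$,
so it consists of $O(n^{4/5})$ points of $o\Sigma^n\cup x\Sigma^n$. As these
two sets are disjoint, each value of $f$ is either a power of $a$ with
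exponent at most $n$ in modulus or an element of $B$ of norm at most $n(n+1)$.
Consequently there are $\exp(O(n^{4/5}\log n))$ choices for $f$, with the
implied constant independent of $n$. Since $\tilde\Gamma$ has subexponential
growth,
\[\omega(G)\leq\omega(G,S_n)\leq|S_n^n|^{1/n}\longrightarrow 1
\qquad\mbox{as }n\rightarrow\infty.\]
\end{proof}

\begin{co}
Locally uniform exponential growth is not preserved by non proper HNN
extensions, even for finitely generated torsion free groups which have uniform
exponential growth.
\end{co}
\begin{proof}
A finitely generated subgroup of $K\times F_2$ either maps onto a non abelian
free group, so that its growth constant is at least 3, or embeds in
$K\times\z$ and has subexponential growth. But the extension $G\times F_2$ of
this group contains $G$.
\end{proof}

We close by considering what happens if small means virtually nilpotent with
no bound on the weight. For general extensions Theorem \ref{main} then fails.
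Bartholdi and de Cornulier \cite{bdc} (see also the introduction to
\cite{brsol}) give virtually metabelian groups which are not virtually
nilpotent and whose growth constants tend to 1. The direct sum of these groups
is an extension of an abelian group by a locally virtually abelian group.

For extensions by $\z$, take $K$ to be the direct sum of the abelian groups
$\z[\mu^{\pm1}]$ over all non zero algebraic numbers $\mu$, with $\alpha$
multiplying each summand by $\mu$. Then $K\rtimes_\alpha\z$ contains every
group $\z[\mu^{\pm1}]\rtimes\z$. By \cite{brsol} Section 7, a common lower
bound greater than 1 for the growth constants of those which are not virtually
nilpotent would imply Lehmer's conjecture on Mahler measure. Thus the bound on
weight cannot be removed from Corollary \ref{hnn} without proving that
conjecture. We do not know whether a bound on Hirsch length alone is enough,
nor whether $K\rtimes_\alpha\z$ must have uniform exponential growth whenever
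the finitely generated group $K$ does.

\begin{thebibliography}{99}

\bibitem{arzl} G.\,N.\,Arzhantseva and I.\,G.\,Lysenok,
{\it A lower bound on the growth of word hyperbolic groups},
J. London Math. Soc. {\bf 73} (2006), 109--125.

\bibitem{bdc} L.\,Bartholdi and Y.\,de Cornulier,
{\it Infinite groups with large balls of torsion elements and small entropy},
Arch. Math. {\bf 87} (2006), 104--112.

\bibitem{beperm} L.\,Bartholdi and A.\,Erschler,
{\it Growth of permutational extensions},
Invent. Math. {\bf 189} (2012), 431--455.

\bibitem{beord} L.\,Bartholdi and A.\,Erschler,
{\it Ordering the space of finitely generated groups},
Ann. Inst. Fourier {\bf 65} (2015), 2091--2144.

\bibitem{bs} L.\,Bartholdi and Z.\,\v{S}uni\'c,
{\it On the word and period growth of some groups of tree automorphisms},
Comm. Algebra {\bf 29} (2001), 4923--4964.

\bibitem{bau} A.\,Baudisch, {\it Subgroups of semifree groups},
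Acta Math. Acad. Sci. Hungar. {\bf 38} (1981), 19--28.

\bibitem{blm} J.\,S.\,Birman, A.\,Lubotzky and J.\,McCarthy,
{\it Abelian and solvable subgroups of the mapping class group},
Duke Math. J. {\bf 50} (1983), 1107--1120.

\bibitem{brsol} E.\,Breuillard,
{\it On uniform exponential growth for solvable groups},
Pure Appl. Math. Q. {\bf 3} (2007), 949--967.

\bibitem{brtits} E.\,Breuillard, {\it A strong Tits alternative},
arXiv:0804.1395.

\bibitem{but} J.\,O.\,Button,
{\it Non proper HNN extensions and uniform uniform exponential growth},
arXiv:0909.2841.

\bibitem{emo} A.\,Eskin, S.\,Mozes and H.\,Oh,
{\it On uniform exponential growth for linear groups},
Invent. Math. {\bf 160} (2005), 1--30.

\bibitem{gr} R.\,I.\,Grigorchuk,
{\it Degrees of growth of finitely generated groups and the theory of
invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 48} (1984), 939--985.

\bibitem{grtf} R.\,I.\,Grigorchuk,
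{\it On the growth degrees of $p$-groups and torsion-free groups},
Mat. Sb. {\bf 126} (1985), 194--214.

\bibitem{dlh} P.\,de la Harpe, {\it Topics in Geometric Group Theory},
University of Chicago Press, 2000.

\bibitem{k} M.\,Koubi,
{\it Croissance uniforme dans les groupes hyperboliques},
Ann. Inst. Fourier {\bf 48} (1998), 1441--1453.

\bibitem{kln} R.\,Kropholler, R.\,A.\,Lyman and T.\,Ng,
{\it Extensions of hyperbolic groups have locally uniform exponential growth},
arXiv:2012.14880.

\bibitem{man} J.\,Mangahas,
{\it Uniform uniform exponential growth of subgroups of the mapping class
group}, Geom. Funct. Anal. {\bf 19} (2010), 1468--1480.

\bibitem{mil} J.\,Milnor, {\it Growth of finitely generated solvable groups},
J. Differential Geometry {\bf 2} (1968), 447--449.

\bibitem{os} D.\,V.\,Osin,
{\it Algebraic entropy of elementary amenable groups},
Geom. Dedicata {\bf 107} (2004), 133--151.

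\bibitem{rob} D.\,J.\,S.\,Robinson, {\it A Course in the Theory of Groups},
second edition, Springer, 1996.

\bibitem{ss} R.\,Sauer and E.\,Schesler,
{\it Non-uniform exponential growth and the decay of growth rates in growing
dimensions}, arXiv:2605.30163.

\bibitem{sw} P.\,B.\,Shalen and P.\,Wagreich,
{\it Growth rates, $\z_p$-homology, and volumes of hyperbolic 3-manifolds},
Trans. Amer. Math. Soc. {\bf 331} (1992), 895--917.

\bibitem{jsw} J.\,S.\,Wilson,
{\it On exponential growth and uniformly exponential growth for groups},
Invent. Math. {\bf 155} (2004), 287--303.

\end{thebibliography}

\end{document}
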